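\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{crl}{Corollary}

\def\Z{{\mathbb Z}}
\newcommand{\ZG}{\Z_{2}{\mathfrak{G}}}

\title{On the Invariance of the Parity Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Statement of the Problem}

Our purpose is to prove the main theorem of Manturov's paper \cite{Ma}, the invariance of the {\em parity bracket} of free knots, by one argument that serves for all three Reidemeister moves. The only property of a move that we use is that it redraws some arcs in a disc while keeping their ends.

A {\em framed $4$-graph} is a finite $4$-valent graph in which the half-edges at each vertex form two pairs of {\em opposite} ones. Loops, multiple edges and circles without vertices are allowed. Going from each half-edge to the opposite one, we trace the {\em unicursal components}. A {\em diagram} is a framed $4$-graph with one such component.

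A walk around a diagram makes two {\em passages} through each vertex. Marking the passages on a circle and joining those of the same vertex, we get the {\em chord diagram}. Two chords are {\em linked} if their ends alternate. A vertex is {\em even} if its chord is linked with an even number of chords, and {\em odd} otherwise. Equivalently, a vertex is even if an even number of passages lie between its own two.

A {\em free knot} is a class of diagrams modulo the three Reidemeister moves: adding or deleting a curl, adding or deleting a bigon, and pulling a branch across the crossing of two others. Each move is drawn in a disc, where ``opposite'' has its planar meaning. The rest of the graph is arbitrary and stays fixed.

By a {\em tangle} we mean a finite family of curves in general position in a disc; its double points are its vertices. The non-closed curves, or {\em arcs}, end on the boundary circle, at points numbered $1,\dots,2k$ in cyclic order ($k\ge 1$). The {\em pairing} of a tangle is the set of pairs $\{i,j\}$ joined by its arcs. Every Reidemeister move is a {\em redrawing}: it replaces a tangle $T$ by a tangle $T'$ with the same pairing, and neither tangle has closed curves.

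The earlier proofs known to us go through the moves twice. First one finds how parity behaves under each move; this gives the {\em parity axioms} of \cite{Ma2}. Then one compares smoothings in five cases: the first move, the second move with even or with odd vertices, and the third move with one or with three even vertices. In \cite{Ma} the last case matches eight smoothings against eight; see also \cite[\S5.2]{IMN}. Kaestner and Kauffman \cite[\S3]{KK} shorten this by appealing to the calculation for the classical bracket \cite{Ka} and to its device of deducing the third move from the second, but the axioms and the cases remain. The proof below needs no axioms, has no cases and lists no smoothings of a move.

{\bf The idea is that inside a disc the arcs can be coloured red and blue so that the even vertices are those of one colour. Smoothing these vertices then amounts to expanding a polynomial in a basis, and the polynomial depends only on the pairing.}

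The tools are old; what we have not found elsewhere is their use to prove this theorem. Reading parity from an alternation along the curve goes back to Kauffman \cite{Ka2} and is developed by Rushworth \cite{Ru}. Lemma~\ref{colour} says that parity looks locally like Manturov's parity of two-component links \cite[\S3.2]{Ma3}. Lemma~\ref{bigon} is the usual innermost disc argument \cite[\S1.2]{FM}. Lemma~\ref{count} uses the Pl\"ucker relation, or Penrose's binor identity \cite{Pe}, together with the non-crossing basis of Rumer, Teller and Weyl \cite{RTW}. All three lemmas are proved here in full.

\section{The Main Theorem}

Write $\mathfrak{G}$ for the set of diagrams modulo second moves only, and $\ZG$ for the $\Z_2$-space with basis $\mathfrak{G}$. To {\em smooth} a vertex is to delete it and join its half-edges in two non-opposite pairs; there are two ways to do so. The {\em parity bracket} of a diagram $G$ is
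$$
[G]=\sum_{s}G_{s}\in\ZG,
$$
where $s$ runs over those choices of a smoothing at every even vertex for which the resulting graph $G_s$ has one unicursal component.

\begin{thm}[Manturov \cite{Ma}]\label{mainthm}
Any two diagrams $G,G'$ of one free knot satisfy $[G]=[G']$ in $\ZG$.
\end{thm}

A diagram is {\em irreducibly odd} if all its chords are odd and, for any two of them, some third chord is linked with exactly one of the two.

\begin{crl}[\cite{Ma,Ma3}]\label{minimal}
An irreducibly odd diagram $G$ can be obtained from any diagram $G'$ of the same free knot by smoothing some vertices. Hence no diagram of this knot has fewer vertices than $G$.
\end{crl}

\subsection{Diagrams modulo second moves}

For completeness we first give the standard deduction of the corollary. It is not used in the proof of the theorem.

\begin{proof}[Proof of the Corollary]
A decreasing second move erases two chords whose ends form two pairs of neighbours, with one end of each chord in each pair. Two such moves without a common chord commute. If one erases $a,b$ and another erases $b,c$, with $c\ne a$, then each end of $b$ lies directly between an end of $a$ and an end of $c$, so the two results are isomorphic. By the diamond lemma \cite{Ne} (a terminating, locally confluent reduction has one normal form in each equivalence class), all diagrams in a class from $\mathfrak{G}$ reduce to the same diagram without bigons.

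The diagram $G$ has no bigons, since the two chords of a bigon are linked with the same other chords. By Theorem~\ref{mainthm}, $[G']=[G]=G$, so some $G'_s$ lies in the class of $G$ and therefore reduces to $G$. Finally, deleting a bigon is itself a smoothing of its two vertices.
\end{proof}

\subsection{Invariance under redrawing}

Let the diagram $G'$ be obtained from $G$ by a redrawing $T\to T'$.

Call an orientation of the edges {\em alternating} if at every passage the two half-edges either both enter the vertex or both leave it. These two {\em kinds} of passage then occur in turn along a curve. An arc has exactly two alternating orientations, and so does a diagram, since its number of passages is even. For either orientation of a diagram, the definition of parity reads:
\begin{equation}\label{parity}
\text{a vertex is even}\iff\text{its two passages are of different kinds.}
\end{equation}

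\begin{lm}\label{colour}
The arcs of $T$ and $T'$ can be coloured red and blue, arcs with the same ends getting the same colour, so that a vertex in the disc is even exactly when its two branches have one colour. Outside the disc, $G$ and $G'$ have the same even vertices.
\end{lm}

\begin{proof}
Shade the regions of $T$ and of $T'$ like a chessboard, in the same way along the boundary circle, and direct every edge so that the shaded region is on its left. These two orientations are alternating and agree at the ends. In both of them, the two passages of every vertex are of different kinds.

Fix an alternating orientation of $G$. On $T$ it is obtained from the chessboard orientation by reversing some arcs. Colour these arcs blue and the others red, and colour $T'$ accordingly. Reversing the blue arcs of $T'$ gives the same directions at the ends as for $T$. So, keeping the orientation outside the disc, we get an alternating orientation of $G'$. Reversing an arc changes the kind of each of its passages, and both claims follow from (\ref{parity}).
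\end{proof}

A {\em state} of $T$ or $T'$ is a choice of smoothings at all its even vertices, viewed as a tangle. By Lemma~\ref{colour}, every curve of a state has a single colour, and the curves of one colour are simple and disjoint. Call a state {\em proper} if it has no closed curves.

\begin{lm}\label{bigon}
Any two proper states (of $T$ or $T'$) with the same pairing are related by second moves.
\end{lm}

\begin{proof}
If two arcs meet twice, then a red segment and a blue segment together bound a disc. Take a minimal such disc. An arc running into it would enter and leave through the side of the other colour, and so would cut off a smaller one. Hence the disc is an empty bigon, and a second move deletes it.

We may thus assume that any two arcs meet at most once. Then the pairing determines the framed graph. Indeed, two arcs meet exactly when their ends alternate. The arcs meeting a given arc are disjoint, so they meet it in the order of their ends on either side of it.
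\end{proof}

Let $n_p(T)\in\Z_2$ be the number of proper states of $T$ with pairing $p$, taken modulo $2$.

\begin{lm}\label{count}
$n_p(T)=n_p(T')$ for every pairing $p$.
\end{lm}

\begin{proof}
For any tangle $S$, choose a direction of travel on each curve and multiply the variables $t_i$ over the starting points $i$ of the arcs. Let $w(S)\in\Z_2[t_1,\dots,t_{2k}]$ be the sum of these monomials over all choices. If $S$ has a closed curve, its two directions cancel and $w(S)=0$. Otherwise $w(S)$ depends only on the pairing $p$ of $S$, and equals
$$
w_p=\prod_{\{i,j\}\in p}(t_i+t_j).
$$

If $S_1,S_2$ are the two smoothings of $S$ at a vertex, then
$$
w(S)+w(S_1)+w(S_2)=0.
$$
To see this, cut the curves at that vertex and direct the pieces arbitrarily. The tangles $S,S_1,S_2$ are the three ways of joining the four loose ends in pairs. The directions fit two of these ways if exactly two loose ends point inwards, and none otherwise. So the terms cancel in pairs.

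Applying this identity at all even vertices, we get
$$
\sum_p n_p(T)\,w_p=w(T)=w(T')=\sum_p n_p(T')\,w_p ,
$$
where $p$ runs over the pairings of proper states of $T$ or $T'$. It remains to see that these $w_p$ are linearly independent. In the lexicographic order with $t_1>t_2>\cdots$, the leading monomial of $w_p$ records the smaller end of each arc. Put an opening parenthesis at these ends and a closing one at the others. Arcs of one colour are disjoint, so matching the parentheses in each colour recovers $p$. Thus the leading monomials are distinct.
\end{proof}

\begin{proof}[Proof of the Theorem]
It suffices to consider one redrawing $T\to T'$. Fix the smoothings at the even vertices outside the disc; by Lemma~\ref{colour}, these vertices are the same for $G$ and $G'$. A state that is not proper gives at least two unicursal components and contributes nothing. By Lemma~\ref{bigon}, the contribution of a proper state to the bracket depends only on its pairing. By Lemma~\ref{count}, each pairing occurs equally often, modulo $2$, for $T$ and for $T'$. Summing over the smoothings outside the disc gives $[G]=[G']$.
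\end{proof}

\section{Further remarks}

The proof also computes the numbers $n_p(T)$ for a tangle with any number of vertices: they are the coefficients of $w(T)$ in the polynomials $w_p$.

\begin{ex}
For a third move with three even vertices, both tangles have the polynomial $(t_1+t_4)(t_2+t_5)(t_3+t_6)$. It is the sum of $w_p$ over the five non-crossing pairings of six points. These are the five types of summand that are matched by hand in \cite{Ma}.
\end{ex}

The definition of parity was used only in Lemma~\ref{colour}. For a single Reidemeister move, the conclusion of that lemma is a restatement of the parity axioms of \cite{Ma2}. Hence Lemmas~\ref{bigon} and~\ref{count} also prove the invariance of the bracket built from any parity satisfying those axioms.

\end{document}
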